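\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{rem}[Theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\sa}{\mathsf a}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lfd}{\text{\rm-lfdmod}}
\newcommand{\proj}{\text{\rm-pmod}}

\begin{document}
\title{Triangular decompositions and blocks of weakly triangular categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao, Rui and Song proved that the locally finite dimensional modules over an algebra with an upper finite weakly triangular decomposition form an upper finite fully stratified category. We prove a strong converse: every upper finite fully stratified category comes from an algebra with a triangular decomposition into two opposite Borel subalgebras. In particular, every quasi-hereditary algebra is Morita equivalent to a Reedy algebra. We also classify the blocks of the cyclotomic Brauer and Kauffman categories, and of each cyclotomic Nazarov--Wenzl and Birman--Murakami--Wenzl algebra, for all admissible parameters. This includes the Brauer algebras in odd characteristic.
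\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We work over an algebraically closed field $\Bbbk$ unless another ground ring is named.

Gao, Rui and Song \cite{GRS} introduced upper finite weakly triangular decompositions $A\cong A^-\otimes A^\circ\otimes A^+$ of locally unital algebras, in which the three factors are merely subspaces. Their main theorem says that $A\lfd$ is then an upper finite fully stratified category in the sense of Brundan and Stroppel \cite{BS}. They left open whether their examples, the cyclotomic Brauer, oriented Brauer and Kauffman categories, have decompositions in which $A^\circ$ and the Borel parts are subalgebras.

The first main result of this paper is that \emph{every} upper finite fully stratified category is $A\lfd$ for an algebra $A$ with a triangular decomposition (Theorem~\ref{main}). Thus ``fully stratified'', ``weakly triangular'' and ``triangular'' define the same class up to Morita equivalence. The Morita equivalence cannot be avoided, even for the Kauffman category (Example~\ref{ex}). The second main result determines the blocks of every cyclotomic Nazarov--Wenzl and cyclotomic Birman--Murakami--Wenzl (BMW) algebra with admissible parameters, in terms of three moves on an abacus (Theorem~\ref{finite}). The last one gives the blocks of the cyclotomic Brauer and Kauffman categories in closed form (Theorem~\ref{limit}). The necessary condition of \cite[Theorem~5.17]{GRS} turns out to be sufficient in finite quantum characteristic, and sufficient up to at most two explicit parities otherwise.

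We now compare these results with earlier work. Brundan and Stroppel realized a fully stratified category by an algebra with a triangular \emph{basis}, assuming that the category is tilting-rigid with symmetric strata \cite[Chapter~5]{BS}; see also \cite{B2}. Theorem~\ref{main} removes both assumptions and produces subalgebras. For quasi-hereditary algebras, exact Borel subalgebras go back to K\"onig \cite{Ko}. Koenig, K\"ulshammer and Ovsienko \cite{KKO} used $A_\infty$-algebras and bocses to show that one such subalgebra exists up to Morita equivalence, and Bautista, P\'erez and Salmer\'on \cite{BPS} extended this to stratified algebras. The quasi-hereditary algebras with two opposite Borel subalgebras are the Reedy algebras of Dalezios and \v S\v tov\'\i\v cek \cite{DS}, by a theorem of Conde, Dalezios and Koenig \cite{CDK}. To our knowledge it was not known that every Morita class contains one. Our proof is elementary. It shows that, on projective modules, the quotient functor killing the maximal strata has a section.

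The blocks of the Brauer algebra in characteristic zero were found by Cox, De Visscher and Martin \cite{CDM1}; see \cite{GRS2} for the Brauer category. In characteristic $p$ they showed that orbits of an affine Weyl group are unions of blocks, in general of several blocks \cite{CDM2}. King \cite{Ki} proved that these orbits become the blocks as the number of strands tends to infinity. For BMW algebras and in higher level, Rui and Si treated the case of semisimple Hecke algebras (see \cite[\S6.4]{GRS}, where the other cases are left open). We deform the parameters and use the known principle that blocks in a flat family are controlled in codimension one; see \cite{Th}. In codimension one we use translation functors and the weight diagrams of \cite{CD}.

Section~2 proves the realization theorem. Section~3 turns to the cyclotomic Brauer and Kauffman categories and treats parameters of codimension one. Section~4 classifies the blocks. Numbered references to \cite{GRS} are to its arXiv version.

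\section{Upper finite fully stratified categories}

\subsection{Triangular decompositions}
Fix an upper finite poset $(I,\preceq)$, so that each element has finitely many elements above it. Let $A=\bigoplus_{b,c\in J}1_bA1_c$ be a locally unital algebra with all $1_bA1_c$ finite dimensional, and let $\rho:J\to I$ have finite fibres. Put $1_\sa=\sum_{\rho(b)=\sa}1_b$ and $\mathbb K=\bigoplus_b\Bbbk1_b$. We compare elements of $J$ with each other, and with elements of $I$, through $\rho$. The categories of locally finite dimensional and of finitely generated projective left modules are $A\lfd$ and $A\proj$. In this section module homomorphisms are composed from left to right, so that $\Hom_A(A1_b,A1_c)=1_bA1_c$.

\begin{Defn}
(1) A \emph{weakly triangular decomposition} \cite[Definition~2.1]{GRS} consists of $\mathbb K$-subbimodules $A^-,A^\circ,A^+$ of $A$ such that multiplication $A^-\otimes_{\mathbb K}A^\circ\otimes_{\mathbb K}A^+\to A$ is bijective. One requires $A^\circ=\bigoplus_\sa1_\sa A^\circ1_\sa$, $1_\sa A^\pm1_\sa=1_\sa\mathbb K$, and $1_cA^-1_b=1_bA^+1_c=0$ unless $c\preceq b$.

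(2) A \emph{triangular decomposition} \cite[Definition~5.31]{BS} consists of subalgebras $A^\flat,A^\sharp\supseteq\mathbb K$, with intersection $A^\circ$, such that
\begin{itemize}
\item[(T1)] $1_cA^\flat1_b=1_bA^\sharp1_c=0$ unless $c\preceq b$, and $1_\sa A^\flat1_\sa=1_\sa A^\sharp1_\sa$ for all $\sa$;
\item[(T2)] $A^\flat$ is a projective right, and $A^\sharp$ a projective left, $A^\circ$-module;
\item[(T3)] multiplication $A^\flat\otimes_{A^\circ}A^\sharp\to A$ is bijective.
\end{itemize}
\end{Defn}

Let $\mathcal R$ be a Schurian category, that is, a category equivalent to $A\lfd$ for some locally finite dimensional $A$. Let $\mathbf B$ label its simple objects, and let $\rho:\mathbf B\to I$ be a map with finite fibres. An algebra $A$ as above \emph{realizes} $(\mathcal R,\rho)$ if there is an equivalence $\mathcal R\simeq A\lfd$ with the following property. For each lower set $I'\subseteq I$, the objects with composition factors labelled by $\rho^{-1}(I')$ correspond to the modules killed by all $1_\sa$ with $\sa\notin I'$.

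There is always a basic realization, in which $J=\mathbf B$ and $P(b)=A1_b$ is the projective cover of the simple object labelled by $b$. For this algebra put
\[
A_{\preceq\sa}=A/(1_c:c\not\preceq\sa),\quad \Delta_\sa=A_{\preceq\sa}1_\sa,\quad \bar A_\sa=\End_A(\Delta_\sa),\quad \Delta(b)=A_{\preceq\rho(b)}1_b.
\]
The $\Delta(b)$ are the standard modules, and $\bar A_\sa$ is the basic algebra of the stratum $\sa$. If $(\mathcal R,\rho)$ is fully stratified, then the following hold \cite[\S\S3.1, 3.3]{BS}.
\begin{itemize}
\item[(S1)] $P(b)$ has a finite filtration with top section $\Delta(b)$ and other sections $\Delta(c)$ with $c\succ b$.
\item[(S2)] The standardization functors $\Delta_\sa\otimes_{\bar A_\sa}?$ are exact. Equivalently, each $1_c\Delta_\sa$ is a projective right $\bar A_\sa$-module.
\end{itemize}
We use nothing else about fully stratified categories.

\subsection{Splitting off the maximal strata}
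In this subsection $A$ is basic and satisfies (S1) and (S2). Extensions are taken in the category of all locally unital modules. Let $I^{\max}$ be the set of maximal elements of $I$, and put $C=A/(1_\sa:\sa\in I^{\max})$.

The \emph{depth} $d(\sa)$ is the largest $n$ for which there is a chain $\sa\prec\sa_1\prec\dots\prec\sa_n$. Put $d(b)=d(\rho(b))$. The elements of depth $n$ are the maximal ones among the elements of depth at least $n$.

\begin{Lemma}\label{basic}
\begin{itemize}
\item[(1)] If $1_cM=0$ for all $c\succ b$, then $\Ext^1_A(\Delta(b),M)=0$. For any $M\in A\lfd$, the space $\Ext^1_A(\Delta(b),M)$ is finite dimensional.
\item[(2)] For $P\in A\proj$, the kernel $P^{\max}$ of $P\to C\otimes_AP$ is a finite direct sum of modules $P(t)=\Delta(t)$ with $\rho(t)\in I^{\max}$. The algebra $C$ satisfies {\rm(S1)} and {\rm(S2)} for $I\setminus I^{\max}$, with the same standard modules.
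\item[(3)] For $P,P'\in A\proj$, composition identifies
\[
\bigoplus_{\sa\in I^{\max}}\Hom_A(P,\Delta_\sa)\otimes_{\bar A_\sa}\Hom_A(\Delta_\sa,P')
\]
with the kernel of $\Hom_A(P,P')\to\Hom_C(C\otimes_AP,C\otimes_AP')$. Both tensor factors are projective over $\bar A_\sa$.
\end{itemize}
\end{Lemma}

\begin{proof}
By (S1), the kernel $K$ of $P(b)\to\Delta(b)$ is generated by finitely many elements of the spaces $1_cK$ with $c\succ b$. Since $\Ext^1_A(\Delta(b),M)$ is a quotient of $\Hom_A(K,M)$, we get (1).

If $\rho(t)$ is maximal then $\Delta(t)=P(t)$. Such sections can therefore be moved to the bottom of the filtration in (S1), where they form a direct sum. The remaining sections are $C$-modules, so this sum is $P(b)^{\max}$. As $C_{\preceq\sa}=A_{\preceq\sa}$ for $\sa\notin I^{\max}$, this proves (2).

The kernel in (3) is $\Hom_A(P,P'^{\max})$, and $\Hom_A(\Delta_\sa,P')=\Hom_A(\Delta_\sa,P'^{\max})$. By (2) and additivity we may assume that $P'=\Delta_{\sa'}$ with $\sa'$ maximal. Then $\Hom_A(\Delta_\sa,P')$ is $\bar A_\sa$ for $\sa=\sa'$ and zero otherwise. This gives the identification and the projectivity of the second factor. The first factor is projective by (S2).
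\end{proof}

The next lemma is Ringel's construction of tilting modules \cite{Ri}, as adapted to upper finite posets in \cite[Chapter~4]{BS}. We include the short proof.

\begin{Lemma}\label{tilt}
For $\sa\in I^{\max}$ there is an exact sequence $0\to\Delta_\sa\to E_\sa\to W_\sa\to0$ in $A\lfd$ such that $1_cW_\sa=0$ unless $c\prec\sa$, and $\Ext^1_A(\Delta(c),E_\sa)=0$ for all $c$.
\end{Lemma}

\begin{proof}
Put $E^0=\Delta_\sa$. Suppose that $E^{n-1}\in A\lfd$ is given and is killed by all $1_b$ with $b\not\preceq\sa$. For $d(c)=n$ let $r_c=\dim\Ext_A^1(\Delta(c),E^{n-1})$. By Lemma~\ref{basic}(1), $r_c$ is finite, and it is zero unless $c\prec\sa$. Choose an extension
\[
0\to E^{n-1}\to E^n\to\bigoplus_{d(c)=n}\Delta(c)^{\oplus r_c}\to0
\]
whose components run through bases of these Ext spaces. Let $E_\sa=\bigcup_nE^n$. A given $1_b$ kills $\Delta(c)$ unless $c\succeq b$, so $E^n$ and $E_\sa$ are locally finite dimensional. The quotient $W_\sa$ has the stated support.

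If $d(c)=0$ then $\Delta(c)$ is projective. Let $d(c)=n>0$. The map $\Ext_A^1(\Delta(c),E^{n-1})\to\Ext_A^1(\Delta(c),E_\sa)$ is zero by construction. It is also surjective by Lemma~\ref{basic}(1), because $E_\sa/E^{n-1}$ is killed by all $1_b$ with $d(b)<n$.
\end{proof}

\begin{Prop}\label{section}
There is a $\Bbbk$-linear functor $\Sigma:C\proj\to A\proj$ with $C\otimes_A\Sigma(?)\cong\mathrm{Id}$. For $\rho(c)\notin I^{\max}$, the module $\Sigma(C1_c)$ is the direct sum of $P(c)$ and finitely many $P(t)$ with $t\succ c$.
\end{Prop}

\begin{proof}
For $Q\in C\proj$ and $\sa\in I^{\max}$, put $V_\sa(Q)=\Hom_A(Q,W_\sa)$. These spaces are finite dimensional, and almost all are zero. Define $\Sigma Q$ to be the pullback of
\[
Q\longrightarrow\bigoplus_{\sa\in I^{\max}}\Hom_\Bbbk(V_\sa(Q),W_\sa)\longleftarrow\bigoplus_{\sa\in I^{\max}}\Hom_\Bbbk(V_\sa(Q),E_\sa),
\]
where the first map is evaluation. This is a $\Bbbk$-linear functor of $Q$, and there is a natural exact sequence
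\begin{equation}\label{ses}
0\to Z\to\Sigma Q\to Q\to0,\qquad Z=\bigoplus_{\sa\in I^{\max}}\Hom_\Bbbk(V_\sa(Q),\Delta_\sa).
\end{equation}
Since $C\otimes_AZ=0$, we have $C\otimes_A\Sigma Q\cong Q$ naturally.

We claim that $\Ext^1_A(\Sigma Q,\Delta_\sa)=0$ for $\sa\in I^{\max}$. As $Z$ is projective, every class in this space is pulled back from $Q$. We have $\Ext^1_A(Q,E_\sa)=0$ by Lemmas~\ref{basic}(2) and~\ref{tilt}. So every class in $\Ext^1_A(Q,\Delta_\sa)$ is the pullback of $E_\sa$ along some $\varphi\in V_\sa(Q)$. The composite of $\Sigma Q\to Q$ with $\varphi$ lifts to $E_\sa$: project to $\Hom_\Bbbk(V_\sa(Q),E_\sa)$ and evaluate at $\varphi$. Hence the class vanishes on $\Sigma Q$, which proves the claim.

Now take $Q=C1_c$. Pulling \eqref{ses} back along $P(c)\to Q$ gives an exact sequence
\[
0\to P(c)^{\max}\to P(c)\oplus Z\to\Sigma Q\to0.
\]
It splits by the claim, so $\Sigma Q$ is a summand of $P(c)\oplus Z$. It contains $P(c)$ as a summand because it maps onto $Q$. Finally, $V_\sa(Q)=1_cW_\sa$ is zero unless $\sa\succ c$.
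\end{proof}

\subsection{The realization theorem}

\begin{Theorem}\label{main}
The following are equivalent for a pair $(\mathcal R,\rho)$ as above.
\begin{itemize}
\item[(1)] It is an upper finite fully stratified category.
\item[(2)] It is realized by an algebra with a weakly triangular decomposition.
\item[(3)] It is realized by an algebra $\tilde A$ with a triangular decomposition such that $J=\mathbf B$ and $\tilde A^\circ\cong\bigoplus_\sa\bar A_\sa$ as locally unital algebras.
\end{itemize}
\end{Theorem}

\begin{proof}
The implication (2)$\Rightarrow$(1) is \cite[Theorem~3.5]{GRS}.

Assume (3). The idempotents $1_b$ are primitive in $\tilde A^\circ$. By (T2), each $1_c\tilde A^\flat1_\sa$ is therefore a direct sum of modules $y\tilde A^\circ\cong1_b\tilde A^\circ$ with $y\in1_c\tilde A^\flat1_b$. Take $y=1_c$ if $\rho(c)=\sa$, and let $\tilde A^-$ be the span of all these generators. Define $\tilde A^+$ similarly. Then (T1) and (T3) give (2).

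Assume (1), and let $A$ be the basic realization. Let $C_n$ be the quotient of $A$ by the idempotents of depth less than $n$. By Lemma~\ref{basic}(2) and Proposition~\ref{section} there are faithful functors $\Sigma_n:C_{n+1}\proj\to C_n\proj$. Put
\[
\Phi_n=\Sigma_0\circ\dots\circ\Sigma_{n-1}:C_n\proj\to A\proj .
\]
For $b\in\mathbf B$ and $n\le d(b)$, define $Q_b^n\in C_n\proj$ by $Q_b^{d(b)}=\Delta(b)$ and $Q_b^n=\Sigma_nQ_b^{n+1}$. Write $Q_b=Q_b^0=\Phi_nQ_b^n$. By Proposition~\ref{section} and induction,
\begin{equation}\label{summands}
Q_b^n\cong C_n1_b\oplus(\text{a finite direct sum of modules $C_n1_c$ with $c\succ b$}).
\end{equation}
Taking $n=0$, we see that the algebra $\tilde A=\bigoplus_{b,c}\Hom_A(Q_b,Q_c)$ realizes $(\mathcal R,\rho)$. Define
\[
M(b,c)=\Phi_n\Hom_{C_n}(Q_b^n,Q_c^n)\quad\text{with } n=\min\{d(b),d(c)\},
\]
\[
\tilde A^\sharp=\bigoplus_{d(b)\le d(c)}M(b,c),\qquad \tilde A^\flat=\bigoplus_{d(b)\ge d(c)}M(b,c).
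\]
For $n\le n'$, a morphism in the image of $\Phi_{n'}$ is also in the image of $\Phi_n$. Since $\Phi_n$ is a functor, $\tilde A^\sharp$ and $\tilde A^\flat$ are subalgebras.

Let $n=d(b)\le d(c)$, so that $Q_b^n=\Delta(b)=C_n1_b$. If $M(c,b)\ne0$, then $1_{c'}\Delta(b)\ne0$ for some $c'\succeq c$ by \eqref{summands}, and hence $c\preceq b$. If $M(b,c)\neq0$, then \eqref{summands} and (S1) for $C_n$ give $1_b\Delta(c')\neq0$ for some $c'\succeq c$ of depth at least $n$. This forces $\rho(c')=\rho(b)$, and again $c\preceq b$. For $\sa$ of depth $n$, both $1_\sa\tilde A^\flat1_\sa$ and $1_\sa\tilde A^\sharp1_\sa$ equal $\Phi_n\End(\Delta_\sa)\cong\bar A_\sa$. This proves (T1) and identifies $\tilde A^\circ$.

For $d(\sa)=n\le d(c)$ we have
\[
1_c\tilde A^\flat1_\sa=\Phi_n\Hom(Q_c^n,\Delta_\sa),\qquad 1_\sa\tilde A^\sharp1_c=\Phi_n\Hom(\Delta_\sa,Q_c^n).
\]
So (T2) follows from Lemma~\ref{basic}(3) for $C_n$. For $n\le\min\{d(b),d(c)\}$, the same lemma and Proposition~\ref{section} give
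\[
\Hom(Q_b^n,Q_c^n)=\Sigma_n\Hom(Q_b^{n+1},Q_c^{n+1})\oplus\bigoplus_{d(\sa)=n}\Hom(Q_b^n,\Delta_\sa)\otimes_{\bar A_\sa}\Hom(\Delta_\sa,Q_c^n).
\]
The first summand is omitted for $n=\min\{d(b),d(c)\}$, since $C_{n+1}\otimes_{C_n}?$ then kills one of the two modules. Applying $\Phi_n$ and combining these equalities for $n=0,1,\dots$, we obtain
\[
1_b\tilde A1_c=\bigoplus_\sa1_b\tilde A^\flat1_\sa\otimes_{\bar A_\sa}1_\sa\tilde A^\sharp1_c .
\]
This is (T3).
\end{proof}

A highest weight category is a fully stratified category with $\bar A_\sa=\Bbbk$ for all $\sa$. Theorem~\ref{main} therefore contains the following.

\begin{Cor}\label{reedy}
Every upper finite highest weight category is realized by an algebra $A$ with oppositely directed subalgebras $A^\flat,A^\sharp$ such that $A^\flat\cap A^\sharp=\mathbb K$ and $A\cong A^\flat\otimes_{\mathbb K}A^\sharp$. In particular, every finite dimensional quasi-hereditary algebra is Morita equivalent to a Reedy algebra.
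\end{Cor}

\begin{rem}
We have used the definition of triangular decomposition in the published version of \cite{BS}. The earlier definition quoted in \cite{GRS} also asks that $A^-$ and $A^+$ be subalgebras. Corollary~\ref{reedy} gives this for highest weight categories, but we do not prove it for arbitrary strata. Nor do we claim that our Borel subalgebras have the additional homological properties of those in \cite{KKO}.
\end{rem}

\section{Cyclotomic Brauer categories and cyclotomic Kauffman categories}

From now on $A$ is the algebra of the cyclotomic Brauer category $\mathcal{CB}(\mathbf u)$, with $\operatorname{char}\Bbbk\ne2$, or of the cyclotomic Kauffman category $\mathcal{CK}(\mathbf u)$, with $q^2\neq1$. Here $\mathbf u=(u_1,\dots,u_m)$, and the $\mathbf u$-admissible condition is assumed, as in \cite[\S6]{GRS}. Thus $A_n=1_nA1_n$ is the cyclotomic Nazarov--Wenzl algebra of \cite{AMR} or the cyclotomic BMW algebra of \cite{RX}.

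In the second case we follow \cite{RX}, so that $T_jE_j=\varrho E_j$ and $T_j^2=1+(q-q^{-1})(T_j-\varrho E_j)$. Admissibility requires $\varrho u_1\cdots u_m=\theta$, where $\theta\in\{1,-1\}$ for $m$ odd and $\theta\in\{q,-q^{-1}\}$ for $m$ even. If the two options coincide in $\Bbbk$, we fix either one.

\subsection{Triangular decompositions}
By \cite[Propositions~2.2, 6.3, 6.6]{GRS} and Theorem~\ref{main}, these algebras, and those of the cyclotomic oriented Brauer categories, are Morita equivalent to algebras with a triangular decomposition. They need not have one themselves.

\begin{Example}\label{ex}
Take the Kauffman category with $m=1$, $\operatorname{char}\Bbbk\ne2$, $q^2=-1$ and $\varrho=q$. The algebra $A_2$ has basis $1,T_1,E_1$. The element $x=T_1-q$ satisfies $x^2=2E_1$ and $x^3=0$. So the map from $A_2$ onto its stratum $A_2/(E_1)$ is $\Bbbk[x]/(x^3)\to\Bbbk[x]/(x^2)$, which has no multiplicative section. Hence $A^\circ$ cannot be chosen to be a subalgebra. For the stratification by the number of strands, $A$ has neither a triangular nor a Cartan decomposition.
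\end{Example}

\subsection{Residues and the abacus}
In the Brauer case let $G=(\Bbbk,+)$ and $h=\frac12$. In the Kauffman case let $G=\Bbbk^\times$ and $h=q$. \emph{We write $G$ additively in both cases}, except in formulas involving $q$ or the variable $y$. The element $-i\in G$ is also written $i^\sharp$. Let $e$ be the order of $2h$.

A box in row $r$ and column $s$ of the $a$th component of an $m$-partition has residue $u_a+2(s-r)h$. Let $\mathbb I_0=\bigcup_a(u_a+2\Z h)$, and let the $\alpha_i$ be a basis of the free abelian group on $G$. Put
\[
\beta(\lambda)=\sum_{i}\beta_i(\lambda)\alpha_i,\qquad Q^\sharp=\sum_{i\in\mathbb I_0\cap\mathbb I_0^\sharp}\Z(\alpha_i+\alpha_{-i}),
\]
where $\beta_i(\lambda)$ is the number of boxes of residue $i$ in $\lambda$. Let $\Lambda(n)$ be the set of $m$-partitions of $n,n-2,n-4,\dots$. As in \cite{GRS}, $\tilde\Delta(\lambda)$ is the standardization of the Specht module $S(\lambda)$, and $L(\lambda)$ is the simple $A$-module attached to a Kleshchev $m$-partition $\lambda$. We use the following known facts.
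\begin{itemize}
\item[(F1)] Over an integral domain with admissible parameters, $A_n$ is free of finite rank and weakly cellular, with cell modules $\tilde S_n(\lambda)$ for $\lambda\in\Lambda(n)$, compatibly with base change \cite{AMR,RX,Go}. Over $\Bbbk$ one has $\tilde S_n(\lambda)=1_n\tilde\Delta(\lambda)$ \cite[Proposition~4.3, Remark~6.9]{GRS}. The block relation on cell modules is generated by sharing a composition factor \cite{GL}.
\item[(F2)] If $[\tilde\Delta(\mu):L(\lambda)]\neq0$, then $\beta(\lambda)-\beta(\mu)\in Q^\sharp$ \cite[Proposition~5.16]{GRS}. So $\beta$ is constant modulo $Q^\sharp$ on each block of $A_n$.
\item[(F3)] The block relation for $A$ is generated by the block relations for all the $A_n$ \cite[Proposition~6.10]{GRS}.
\item[(F4)] Two Specht modules of a (degenerate) cyclotomic Hecke algebra are in the same block if and only if they have the same $\beta$ \cite{LM,B1}.
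\end{itemize}

The abacus has $m$ runners, with \emph{places} $(a,z)$ for $1\le a\le m$ and $z\in\Z+\frac12$. The place $(a,z)$ has \emph{label} $u_a+2zh\in G$. The $m$-partition $\lambda$ has beads at the places $(a,\lambda^{(a)}_r-r+\frac12)$ for $r\ge1$. Moving a bead one step to the right, from label $i-h$ to label $i+h$, adds a box of residue $i$.

If $e=\infty$, let $c_\lambda(v)$ be the number of beads with label $v$. Then $c_\lambda(v)-c_\emptyset(v)=\beta_{v-h}(\lambda)-\beta_{v+h}(\lambda)$. So $c_\lambda$ determines $\beta(\lambda)$, and
\begin{equation}\label{core}
\beta(\lambda)-\beta(\mu)\in Q^\sharp\ \Longrightarrow\ c_\lambda(v)+c_\lambda(-v)=c_\mu(v)+c_\mu(-v)\text{ for all }v.
\end{equation}

\begin{Defn}
A \emph{mirror} is a triple $(a,b,d)$ with $a\le b$, $d\in\Z$ and $u_a+u_b+2dh=0$. It exchanges the places $(a,z)$ and $(b,d-z)$, which have opposite labels. To \emph{reflect} a bead is to move it to its mirror image, which is required to be empty.

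Suppose $a=b$, and put $x=u_a+dh$. In the Brauer case $x=0$, and we set $\varsigma(x)=(-1)^m$. In the Kauffman case $x=\pm1$; in characteristic two, the choice of this sign is part of the mirror. We then set $\varsigma(x)=-\theta x$ for $m$ odd. For $m$ even, we set $\varsigma(x)=1$ if $\theta=q$ and $\varsigma(x)=-1$ if $\theta=-q^{-1}$.

If $a=b$ and $d$ is odd, the place $(a,d/2)$, which has label $x$, is the \emph{centre} of the mirror. It is \emph{active} for $\lambda$ if it is occupied and $\varsigma(x)=1$, or empty and $\varsigma(x)=-1$.
\end{Defn}

\begin{Defn}\label{moves}
We consider three reversible \emph{moves} on $m$-partitions.
\begin{itemize}
\item[(H)] Replace $\lambda$ by any $\mu$ with $\beta(\mu)=\beta(\lambda)$.
\item[(D)] Reflect two beads in the same mirror $(a,b,d)$, taking one from each of the two runners if $a\ne b$.
\item[(C)] Reflect one bead in a mirror with an active centre.
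\end{itemize}
\end{Defn}

\subsection{Parameters with a single mirror}\label{sub}
In this subsection we assume that $\operatorname{char}\Bbbk=0$, that $e=\infty$, that $u_1,\dots,u_m$ are distinct modulo $2\Z h$, and that there is exactly one mirror $(a,b,d)$. We identify places with their labels.

The Hecke algebras are now semisimple, so $A\lfd$ is a highest weight category with standard modules $\Delta(\lambda)=\tilde\Delta(\lambda)$. We have $(P(\lambda):\Delta(\mu))=[\Delta(\mu):L(\lambda)]$, and for $\mu\ne\lambda$ this vanishes unless $|\mu|<|\lambda|$ \cite[Proposition~3.9, Lemma~3.13]{GRS}.

Adding a strand on the right defines an exact self-adjoint endofunctor $\Theta$, whose unit $\eta$ and counit $\varepsilon$ are given by the cap and cup \cite[Lemma~5.1]{GRS}. It is the direct sum of the generalized eigenfunctors $\Theta_i$ of the dot $X$ on the new strand. In the notation of \cite{GRS}, $\Theta_i\cong E_{i^\sharp}$. Sliding a dot over a cup or cap changes the eigenvalue $i$ to $-i$. Hence $\Theta_i$ and $\Theta_{-i}$ are biadjoint and preserve projectives, and the components
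\[
\eta_i:\mathrm{Id}\to\Theta_{-i}\Theta_i,\qquad\varepsilon_i:\Theta_{-i}\Theta_i\to\mathrm{Id}
\]
are a unit and a counit of these adjunctions. By \cite[Theorem~5.7]{GRS} there is an exact sequence
\begin{equation}\label{branch}
0\to\Delta(\lambda^-)\to\Theta_i\Delta(\lambda)\to\Delta(\lambda^+)\to0 .
\end{equation}
Here $\lambda^+$ is obtained by adding a box of residue $i$, and $\lambda^-$ by removing a box of residue $-i$. A term is zero if there is no such box.

The dotted bubble $\varepsilon\circ\Theta X^r\circ\eta$ acts on $\Delta(\lambda)$ by a scalar $\omega_\lambda^{(r)}$. Let $\mathcal C(\lambda)$ be the multiset in which $i$ occurs as often as there are non-zero outer terms in \eqref{branch}. Then
\begin{equation}\label{bubble}
\sum_{r\ge0}\omega^{(r)}_\lambda y^{-r}=f(y)+g(y)\prod_{c\in\mathcal C(\lambda)}\frac{y-c^\sharp}{y-c}.
\end{equation}
This is proved for generic parameters in \cite[\S4]{AMR} and \cite[\S4]{RX}, and it specializes. In the Brauer case $f=\frac12-y$ and $g=y-\frac12(-1)^m$. In the Kauffman case
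\[
f=\frac{y^2}{y^2-1}-\frac{\varrho}{q-q^{-1}},\qquad g=u_1\cdots u_m\Big(\frac{\theta}{q-q^{-1}}+\frac{y\gamma}{y^2-1}\Big),
\]
with $\gamma=1$ for $m$ odd and $\gamma=-y$ for $m$ even. In all cases $f$ and $g$ are regular at every $i\in G$ with $i\ne-i$. The zeros of $g$ are the elements $x+\varsigma(x)h$, for $x\in G$ with $x=-x$.

\begin{Lemma}\label{res}
Suppose that $i\ne-i$ and that $\Theta_i\Delta(\mu)$ is a standard module. Then $\varepsilon_i\circ\eta_i$ is zero on $\Delta(\mu)$ if and only if $\Theta_{-i}\Delta(\mu)\ne0$ or $g(i)=0$. In that case $\Delta(\mu)$ is not a direct summand of $\Theta_{-i}\Theta_i\Delta(\mu)$.
\end{Lemma}

\begin{proof}
The left side of \eqref{bubble}, divided by $y$, is $\sum_j\varepsilon_j\circ\Theta_{-j}(y-X)^{-1}\circ\eta_j$. The $j$th term has no pole other than $j$, and its residue there is $\varepsilon_j\circ\eta_j$. Since $i$ occurs exactly once in $\mathcal C(\mu)$, the first claim follows from \eqref{bubble}.

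By adjunction, $\Hom_A(\Delta(\mu),\Theta_{-i}\Theta_i\Delta(\mu))$ and $\Hom_A(\Theta_{-i}\Theta_i\Delta(\mu),\Delta(\mu))$ are both isomorphic to $\End_A(\Theta_i\Delta(\mu))=\Bbbk$. They are spanned by $\eta_i$ and $\varepsilon_i$, which gives the second claim.
\end{proof}

If $a\ne b$, let $x_k$ $(k\in\Z)$ be the places of runner $a$. If $a=b$, let $x_k$ $(k\ge1)$ be the places $(a,z)$ with $z>d/2$. In both cases $x_{k+1}=x_k+2h$. Call $\{x_k,-x_k\}$ the $k$th \emph{column}. Mark it $\wedge$ if only $x_k$ is occupied, $\vee$ if only $-x_k$ is, $\times$ if both are, and $\circ$ if neither is.

The \emph{word} of $\lambda$ is its sequence of letters $\wedge,\vee$. The \emph{core} of $\lambda$ records the finitely many marks $\times,\circ$ and the beads lying in no column. Write $\lambda\equiv\mu$ if they have the same core and, when $a=b$ and there is no active centre, the same number of letters $\wedge$ modulo $2$.

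Call $\lambda$ \emph{reduced} if no $\vee$ precedes an $\wedge$ and, when $a=b$, the number of letters $\wedge$ is zero if there is an active centre and at most one otherwise. Each $\equiv$-class has exactly one reduced element. (For $a\neq b$, this is because the charge of runner $a$ is fixed.) A move (D) changes two letters, which are different if $a\ne b$, and a move (C) changes one. So these moves preserve the classes, and a non-reduced $\lambda$ admits one that decreases its size. Hence
\begin{equation}\label{conn}
\text{$\lambda,\mu\in\Lambda(n)$ are joined by moves (D), (C) inside $\Lambda(n)$ if and only if $\lambda\equiv\mu$.}
\end{equation}

We read off three rules from \eqref{branch}.
\begin{itemize}
\item[(R1)] For $i=x_k+h$, the functor $\Theta_i$ moves a bead from column $k$ to column $k+1$, and $\Theta_{-i}$ moves a bead the other way. If one of these columns is a letter and the other is $\times$ or $\circ$, then one of $\Theta_{\pm i}$ sends $\Delta(\lambda)$ to the standard module with the two marks interchanged.
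\item[(R2)] If $a=b$ and $d$ is even, then $\Theta_x$ interchanges $\wedge$ and $\vee$ in column $1$.
\item[(R3)] Let $a=b$ with $d$ odd, and let $\lambda_\vee,\lambda_\wedge$ differ only by the indicated letter in column $1$. Put $i=x+h$ if the centre is occupied and $i=x-h$ otherwise. Then $\Theta_i\Delta(\lambda_\vee)\cong\Theta_i\Delta(\lambda_\wedge)$ is standard, and $\Theta_{-i}\Delta(\lambda_\vee)=0$. The functor $T=\Theta_{-i}\Theta_i$ sends both standard modules to a module with submodule $\Delta(\lambda_\vee)$ and quotient $\Delta(\lambda_\wedge)$.
\end{itemize}
In (R3), $g(i)=0$ if and only if the centre is active.

\begin{Lemma}\label{notproj}
If $\Delta(\lambda)$ is projective, then $\lambda$ is reduced.
\end{Lemma}

\begin{proof}
By (R1) we may assume that all marks $\times,\circ$ lie to the right of the last $\wedge$.

Suppose that columns $k,k+1$ read $\vee\wedge$. Let $\mu$ have $\wedge\vee$ there instead, and put $i=x_k+h$. Then $\Theta_i\Delta(\mu)$ and $\Theta_{-i}\Delta(\mu)$ are standard. The module $\Theta_{-i}\Theta_i\Delta(\mu)$ has submodule $\Delta(\mu)$ and quotient $\Delta(\lambda)$. This extension splits, contradicting Lemma~\ref{res}. So no projective standard module has a word containing $\vee\wedge$.

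It remains to consider $a=b$ with $\wedge$ in column $1$. If there is an active centre, then the extension in (R3) splits, again contradicting Lemma~\ref{res}. Otherwise, by (R2) or (R3), the standard module obtained by changing column $1$ to $\vee$ is projective. By the previous paragraph its word has no $\wedge$. So $\lambda$ is reduced.
\end{proof}

\begin{Lemma}\label{parity}
If $(P(\lambda):\Delta(\mu))\neq0$, then $\lambda\equiv\mu$.
\end{Lemma}

\begin{proof}
By (F2) and \eqref{core}, $\lambda$ and $\mu$ have the same core. Let $a=b$, and let $\pi(\lambda)$ be the parity of the number of occupied places $x_k$. We must show that $\pi(\lambda)=\pi(\mu)$ if there is no active centre. If $d$ is even, this holds because the coefficient of $\alpha_x$ in any element of $Q^\sharp$ is even.

Let the centre be inactive, and use induction on $|\lambda|$. If $\lambda$ has no $\wedge$, then it is the smallest $m$-partition with its core, so $\mu=\lambda$. Otherwise let column $k$ carry the first $\wedge$.

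Suppose $k\geq2$. Then either $x_{k-1}$ is empty or $-x_{k-1}$ is occupied. So moving a bead between columns $k-1$ and $k$ removes a box from $\lambda$. Let $j$ be its residue and $\lambda'$ the result. The projective module $\Theta_jP(\lambda')$ maps onto $\Delta(\lambda)$, so it has $P(\lambda)$ as a summand. Since $\Theta_j$ preserves $\pi$, we are done by induction.

Suppose $k=1$, and use the notation of (R3) with $\lambda=\lambda_\wedge$. By Lemma~\ref{res}, $\varepsilon_i\circ\eta_i$ is non-zero on $\Delta(\lambda_\vee)$. By naturality it is an automorphism of $P(\lambda_\vee)$. Thus $TP(\lambda_\vee)\cong P(\lambda_\vee)\oplus Q$. All sections of $P(\lambda_\vee)$ have the same core, so by (R3) the sections of $Q$ are obtained from them by changing the letter in column $1$. By induction, the sections of $Q$ all have parity $\pi(\lambda)$. Finally $TP(\lambda_\vee)$ maps onto $\Delta(\lambda)$, so $P(\lambda)$ is a summand of $Q$.
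\end{proof}

\begin{Prop}\label{one}
Under the assumptions of this subsection, $\tilde S_n(\lambda)$ and $\tilde S_n(\mu)$ are in the same block of $A_n$ if and only if $\lambda$ and $\mu$ are joined by moves {\rm(D)} and {\rm(C)} inside $\Lambda(n)$.
\end{Prop}

\begin{proof}
By Lemma~\ref{parity} and (F1), each block lies in one $\equiv$-class. Conversely, let $\lambda\in\Lambda(n)$ be non-reduced. By Lemmas~\ref{notproj} and~\ref{parity}, there is a smaller $\mu\equiv\lambda$ with $[\Delta(\mu):L(\lambda)]\ne0$. Since $|\lambda|\ge1$, the zigzag relation makes the object $|\lambda|$ a retract of the object $n$. Hence $1_nL(\lambda)$ is non-zero, and it is a composition factor of both $\tilde S_n(\lambda)$ and $\tilde S_n(\mu)$. By induction, $\lambda$ is in the block of the reduced element of its class. Now apply \eqref{conn}.
\end{proof}

\section{Blocks}

The field and the admissible parameters are now arbitrary, subject to the conventions at the start of Section~3.

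\subsection{Blocks of the centralizer subalgebras}
Let $\mathcal O=\Bbbk$ in characteristic zero, and otherwise let $\mathcal O$ be the ring of Witt vectors of $\Bbbk$. Put $R=\mathcal O[[t_0,\dots,t_m]]$, omitting $t_0$ in the Brauer case. This is a complete regular local ring, with maximal ideal $\mathfrak m$ and fraction field $K$. Deform $u_a$ and $q$ by lifting them to $\mathcal O$ and adding $t_a$ and $t_0$, respectively. The remaining parameters are determined by admissibility, with the same choice of $\theta$.

For a prime $\mathfrak p$ of $R$, let $\Bbbk_{\mathfrak p}$ be an algebraic closure of its residue field. Write $\lambda\sim_{\mathfrak p}\mu$ if $\tilde S_n(\lambda)$ and $\tilde S_n(\mu)$ are in the same block of $A_n(\Bbbk_{\mathfrak p})$. The next lemma is an instance of the general principle studied in \cite{Th}.

\begin{Lemma}\label{hartogs}
The equivalence relation $\sim_{\mathfrak m}$ on $\Lambda(n)$ is generated by the relations $\sim_{\mathfrak p}$ for the primes $\mathfrak p$ of height one.
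\end{Lemma}

\begin{proof}
By \cite[Theorems~6.4(5), 6.7(5)]{GRS} and cellularity, $A_n(K)$ is split semisimple and its simple modules are the cell modules. So its central idempotents $e_S$ are indexed by the subsets $S\subseteq\Lambda(n)$. We claim that $e_S\in A_n(R_{\mathfrak p})$ if and only if $S$ is a union of $\sim_{\mathfrak p}$-classes.

One direction follows by reducing $e_S$ modulo $\mathfrak p$. For the other, note that a block idempotent of $A_n(\Bbbk_{\mathfrak p})$ is defined over the residue field, since cellular algebras are split. It lifts to an idempotent $\hat e$ over the completion $\hat R_{\mathfrak p}$. By Nakayama's lemma $\hat eA_n(1-\hat e)=(1-\hat e)A_n\hat e=0$, so $\hat e$ is central. As $\hat R_{\mathfrak p}$ is a domain, $\hat e=e_S$, where $S$ is the class of the given block. Its coordinates lie in $K\cap\hat R_{\mathfrak p}=R_{\mathfrak p}$. This proves the claim.

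The lemma follows, because $A_n(R)$ is free and $R$ is the intersection of its localizations at the primes of height one.
\end{proof}

\begin{Theorem}\label{finite}
Let $\lambda,\mu\in\Lambda(n)$. The cell modules $\tilde S_n(\lambda)$ and $\tilde S_n(\mu)$ are in the same block of $A_n$ if and only if $\lambda$ and $\mu$ are joined by moves {\rm(H)}, {\rm(D)} and {\rm(C)} inside $\Lambda(n)$.
\end{Theorem}

\begin{proof}
Suppose that $S(\lambda)$ and $S(\mu)$ share a composition factor. Standardization is exact, so $\tilde\Delta(\lambda)$ and $\tilde\Delta(\mu)$ share a proper standard subquotient. By \cite[Lemma~3.2(1)]{GRS}, this subquotient is not killed by $1_n$. With (F4), this shows that moves (H) preserve blocks.

A mirror over $\Bbbk_{\mathfrak p}$ corresponds to an element $\phi\in\mathfrak p$ of the form
\[
u_a+u_b+d\quad\text{(Brauer case)},\qquad u_au_bq^{2d}-1\ (a<b)\ \text{ or }\ u_aq^d\mp1\quad\text{(Kauffman case)}.
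\]
Those $\phi$ lying in $\mathfrak m$ correspond to the mirrors over $\Bbbk$. In each of them the coefficient of $t_a$ is a unit, so $R/(\phi)\cong\mathcal O[[t_c:c\neq a]]$. Thus $(\phi)$ is a prime of height one, its residue field has characteristic zero, and there the deformed parameters other than $u_a$ are algebraically independent over $\mathbb Q$. The assumptions of Subsection~\ref{sub} therefore hold over $\Bbbk_{(\phi)}$. By Proposition~\ref{one}, $\sim_{(\phi)}$ is generated by the moves (D) and (C) for this mirror inside $\Lambda(n)$.

If $\mathfrak p$ is any other prime of height one, there is no mirror over $\Bbbk_{\mathfrak p}$, and so $Q^\sharp=0$ there. By (F2), $\lambda\sim_{\mathfrak p}\mu$ implies that $\lambda$ and $\mu$ have the same residues in $R/\mathfrak p$, and hence in $\Bbbk$. They are then related by a move (H). Lemma~\ref{hartogs} completes the proof.
\end{proof}

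\begin{Cor}
Let $\operatorname{char}\Bbbk=p>2$ and $\delta\in\Bbbk$. The block relation of the Brauer algebra $B_n(\delta)$ on $\Lambda(n)$ is generated by the following relations:
\begin{itemize}
\item[(1)] having the same size and the same $p$-core;
\item[(2)] lying in the same block of the complex Brauer algebra $B_n(\delta')$, for an integer $\delta'$ with image $\delta$ in $\Bbbk$.
\end{itemize}
\end{Cor}

\begin{proof}
Here $m=1$ and $\delta=2u_1+1$, and the mirrors are the triples $(1,1,1-\delta')$. Apply Theorem~\ref{finite} over $\Bbbk$ and Proposition~\ref{one} over $\mathbb C$.
\end{proof}

\subsection{Blocks of the categories}
Theorem~\ref{finite} is a finite combinatorial criterion, and for fixed $n$ we do not have a complete invariant in closed form. Once the bound on the size is removed, there is one.

Suppose that $e=\infty$. Call a label $x$ with $x=-x$ \emph{frozen} for $\lambda$ if no centre with label $x$ is active for $\lambda$. There are at most two such labels. The places with a frozen label are all occupied or all empty, according to $\varsigma(x)$. By \eqref{core}, being frozen depends only on $\beta(\lambda)$ modulo $Q^\sharp$.

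\begin{Theorem}\label{limit}
Two simple $A$-modules $L(\lambda)$ and $L(\mu)$ are in the same block if and only if
\begin{itemize}
\item[(1)] $\beta(\lambda)-\beta(\mu)\in Q^\sharp$, and
\item[(2)] in case $e=\infty$, $\beta_{x+h}(\lambda)\equiv\beta_{x+h}(\mu)\pmod2$ for every label $x$ frozen for $\lambda$.
\end{itemize}
\end{Theorem}

\begin{proof}
By (F3) and Theorem~\ref{finite}, we must show that two $m$-partitions satisfy (1) and (2) if and only if they are joined by moves.

Moves preserve (1), by (F2) and Theorem~\ref{finite}. Let $e=\infty$ and let $x$ be frozen. Up to a constant, $\beta_{x+h}$ is the number of beads with labels in $x+2\Z_{>0}h$. No bead with label $x$ can be reflected, and no move (C) is available on a runner carrying this label. A move (D) on such runners changes $\beta_{x+h}$ by $\pm1\pm1$, and the other moves do not change it. So moves preserve (2).

Conversely, assume (1) and (2). Group the runners according to the set $O\cup-O$, where $O=u_a+2\Z h$. It suffices to treat one group at a time, applying moves (D) and (C) to $\lambda$ and $\mu$ until the parts of $\beta$ supported on $O\cup-O$ agree. A single move (H) then finishes the proof. If the group has no mirror, these parts agree already. So assume that $O$ and $-O$ both lie in $\mathbb I_0$.

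\emph{The case $e<\infty$.} Let $i\in O$. Choose runners $a,b$ with $u_a\in O$ and $u_b\in-O$, and a mirror between them with third entry $d$. Choose $z\ll0$ such that $(a,z)$ has label $i-h$. For all large $r$, the beads $(a,z)$ and $(b,d-r-z)$ can be reflected. This move (D) adds
\[
\sum_{j=0}^{r-1}(\alpha_{i+2jh}+\alpha_{-i-2jh})
\]
to $\beta$. Put $\kappa=\sum_{j\in O}(\alpha_j+\alpha_{-j})$. Starting from any $m$-partition, we can thus add $k\kappa$ or $\alpha_i+\alpha_{-i}+k\kappa$ for all large $k$.

By (1), the relevant parts of $\beta(\lambda)$ and $\beta(\mu)$ become equal after adding to each a non-negative combination of the $\alpha_i+\alpha_{-i}$. Moves of the second kind therefore make them equal modulo $\Z\kappa$. One move of the first kind on each side then makes them equal.

\emph{The case $e=\infty$.} A \emph{transfer at $v$} lowers $c(v)$ by one and raises $c(-v)$ by one. List the labels $v$ of the group as $v_1,\dots,v_t$, each with multiplicity $\max\{c_\lambda(v)-c_\mu(v),0\}$. By \eqref{core}, the transfers at $v_1,\dots,v_t$ turn $c_\lambda$ into $c_\mu$ on this group.

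We realize these transfers in turn. When the transfer at $v_j$ is due, there is a bead with label $v_j$, and there is an empty place with label $-v_j$, say on runner $b$. These two places are mirror images. Reflect that bead together with a bead far to the left on runner $b$, whose label $w_j$ has not been used before. This is a move (D). At the end, the bead count is that of $\mu$ followed by transfers at $w_1,\dots,w_t$.

If $O\ne-O$, then half of the $v_j$ lie in each of $\pm(O+h)$, because $c_\lambda-c_\mu$ sums to zero over $O+h$. The same then holds for the $w_j$. So the transfers at the $w_j$ can be realized on $\mu$, in pairs, by moves (D).

If $O=-O$, the same conclusion holds provided that $t$ is even. Negation has a unique fixed point $x$ in $O\cup(O+h)$. If $x\in O$, then $t\equiv\beta_x(\lambda)-\beta_x(\mu)\pmod 2$, which is even by (1). If $x$ is a label, then $t\equiv\beta_{x+h}(\lambda)-\beta_{x+h}(\mu)\pmod2$. This is even by (2) if $x$ is frozen. If $x$ is not frozen, a preliminary move (C) on $\lambda$, reflecting a bead far to the left, changes this parity if necessary.
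\end{proof}

As a consequence, the sufficient condition of \cite[Theorems~6.4(4), 6.7(4)]{GRS} is also necessary.

\begin{Cor}
The algebra $A$ is Morita equivalent to the direct sum of the (degenerate) cyclotomic Hecke algebras of all ranks if and only if $\mathbb I_0\cap\mathbb I_0^\sharp=\emptyset$.
\end{Cor}

\begin{proof}
Sufficiency is the result just cited. If the intersection is non-empty, there is a mirror. Moves (D) on beads far to the left then increase the size of any $m$-partition without bound. Every block of a Hecke algebra contains a Kleshchev $m$-partition, so every block of $A$ has infinitely many simple modules. A block of a Hecke algebra has finitely many.
\end{proof}

\end{document}
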